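# Thresholds for Distributed Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well several basic NP-hard graph problems can be approximated quickly in the CONGEST model. For maximum independent set (MaxIS) and minimum coloring, we give an $\alpha$-approximation in $\tilde O(1+n/\alpha^2)$ rounds for every $\alpha$ above a polylogarithm. In particular, a $\sqrt n$-approximation takes polylogarithmically many rounds, although even an $n^{1-\epsilon}$-approximation is NP-hard.

We then show that the circuit complexity of 3SAT limits CONGEST algorithms, despite their unbounded local computation. Unless 3SAT on $N$ clauses has circuits of size $2^{N^{1-\Omega(1)}}$, our trade-off is optimal up to a factor $n^{o(1)}$. Under a weaker hypothesis, the best ratios achievable in polylogarithmic time are $2$ for minimum vertex cover (MVC), $(1\pm o(1))\ln\Delta$ for minimum dominating set (MDS), and $0.878\ldots$ for max-cut, for which we also give the matching algorithm. The lower bounds for MVC and max-cut use the recent proof of the Unique Games Conjecture.

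Finally, we show that our bounded-degree lower bounds cannot be made unconditional without proving new circuit lower bounds.

## 1 Introduction

For many NP-hard graph problems, the sequential theory has located the ratio at which approximation becomes hard. This paper locates that ratio in the CONGEST model. Here the input graph is also the communication network, and in each round every edge carries $O(\log n)$ bits.

The sequential thresholds need not carry over, because vertices may compute without limit. If messages are also unbounded, as in the LOCAL model, then MaxIS, MVC and MDS have polylogarithmic-round approximation schemes [GKM17]. In CONGEST, solving these problems exactly takes $\tilde\Omega(n^2)$ rounds [CKP17, BCD+19].

The picture for approximation has large gaps. Fast algorithms for MaxIS have a ratio proportional to the maximum degree $\Delta$ or to the arboricity [BCGS17, KKSS20], and both can be linear in $n$. The polynomial lower bounds of Bachrach et al. [BCD+19] and of Efron, Grossman and Khoury [EGK20] cover only ratios below $2$. Fast algorithms achieve the ratio $2$ for MVC, about $\ln\Delta$ for MDS [DKM19, RG20], and $1/2$ for max-cut [CLS17].

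Bachrach et al. raised four questions about these gaps. Can an efficient CONGEST algorithm beat the sequential thresholds? What is the trade-off between ratio and rounds for MaxIS? Is approximation hard in bounded-degree graphs, where they showed that their two-party reductions fail? Is there a common hardness assumption that explains the gaps?

We address all four, by giving (i) unconditional algorithms that go far beyond the sequential thresholds, (ii) matching lower bounds from the circuit complexity of 3SAT, and (iii) a barrier to removing that assumption.

### 1.1 Results, obstacles and techniques

**Approximation beyond NP-hardness.** MaxIS and coloring are NP-hard to approximate within $n^{1-\epsilon}$ [Zuc07]. With unbounded computation, a natural plan is to split the vertices into $\alpha$ random classes and solve each class exactly. Streaming algorithms use such sampling for MaxIS [HSSW12]. In a graph of degree $d$, a class spans about $nd/\alpha^2$ edges, so a vertex using all of its $d$ links could receive the class in $n/\alpha^2$ rounds.

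The obstacle is that the network may have narrow cuts, and all $\alpha$ classes must share it. We construct about $\alpha d$ sparse random subnetworks that barely overlap, $d$ for each class. A sampling argument shows that almost every edge inside a class has a short detour in almost all of that class's subnetworks. The few exceptions can be detected and postponed.

- For every $\alpha\ge c\log^2 n$, weighted MaxIS and minimum coloring have $\alpha$-approximations in $\tilde O(1+n/\alpha^2)$ rounds (Theorem 2.2).

**Hardness of approximation.** In $T$ rounds, a vertex of degree $\Delta$ sees only $O(T\Delta\log n)$ bits. Its unbounded computation can therefore be replaced by a lookup table, which turns the algorithm into a circuit. The observation is elementary, and we are not aware of its earlier use for these problems. The closest result we know is a conditional lower bound for P-complete problems by Blin et al. [BCF+26], which restricts local computation.

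A tight bound requires a reduction from 3SAT that wastes almost nothing in either size or degree. We assemble one from known PCP tools.

- Unless 3SAT has circuits of size $2^{N^{1-\Omega(1)}}$, an $n^b$-approximation for MaxIS or coloring requires $n^{1-2b-o(1)}$ rounds, for every $0<b<1/2$ (Theorem 3.2).

**Bounded-degree graphs.** When $\Delta$ is constant, the lookup tables are so small that ordinary NP-hardness suffices. The resulting bounds match known algorithms for MVC and MDS. For max-cut, we give a local implementation of the Goemans–Williamson algorithm, whose ratio is $\alpha_{GW}=0.878\ldots$.

- Unless 3SAT has circuits of size $2^{O(N^\delta)}$ for every $\delta>0$, each of the ratios $2-\epsilon$ for MVC, $(1-\epsilon)\ln\Delta$ for MDS and $\alpha_{GW}+\epsilon$ for max-cut requires $n^{\Omega(1)}$ rounds (Theorem 4.1).
- Under the stronger hypothesis, approximation schemes for these problems and for MaxIS require $n^{1-o(1)}$ rounds (Theorem 4.2). Thus the $\tilde O(n)$-round max-cut scheme of [BCD+19] is almost optimal.
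- The ratio $\alpha_{GW}-\epsilon$ for max-cut is achievable in $O(\log^3 n)$ rounds (Theorem 4.3).

**Limitations.** All our lower bounds for approximation are conditional. Section 5 shows that in bounded-degree graphs this cannot be avoided without progress in circuit complexity.

### 1.2 Preliminaries

Vertices know $n$, and weights are positive integers bounded by a known polynomial in $n$. We write $L=\lceil\log_2 n\rceil$ and $[k]=\{1,\dots,k\}$. "With high probability" (w.h.p.) means with probability $1-1/\mathrm{poly}(n)$. An $\alpha$-approximation for MaxIS has weight at least $\mathrm{OPT}/\alpha$. For max-cut we use ratios below $1$, as is customary.

The lower bounds use the following hypotheses about 3SAT on formulas with $N$ clauses.

**Weak hypothesis.** For some $\delta>0$, 3SAT has no circuits of size $2^{O(N^\delta)}$.

**Strong hypothesis.** For every $\delta<1$, 3SAT has no circuits of size $2^{O(N^\delta)}$.

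The recently announced refutations of the Exponential Time Hypothesis, as described in [Gas26], save at most a logarithmic factor in the exponent. They contradict neither hypothesis. When we say that a task requires $n^{c-o(1)}$ rounds, we mean that it has no $O(n^{c-\epsilon})$-round algorithm for any $\epsilon>0$.

The algorithms use clustering by exponential random shifts. A vertex is *interior* if all its neighbors lie in its own cluster.

**Lemma 1.1** ([MPX13]). *There are $\Lambda=O(\log n)$ and an $O(\log n)$-round randomized algorithm that partitions any graph into clusters, each spanned by a tree of diameter at most $\Lambda$, so that every vertex is interior with probability at least $1/2$.*

## 2 Approximation beyond NP-hardness

In the LOCAL model, a network decomposition [LS93] gives approximation algorithms because every cluster can be collected at one vertex and solved there [Bar12]. In CONGEST, small diameter does not suffice for collecting a cluster. We therefore make the collection part of the definition.

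**Definition 2.1.** A *visible coloring* is an assignment of colors to vertices, not necessarily proper, in which every vertex knows its connected component in the subgraph induced by its color. This includes the component's identifiers, weights and edges.

### 2.1 Computing a visible coloring

**Theorem 2.1.** *For every integer $1\le A\le n$, a visible coloring with $O(A\log^2 n)$ colors can be computed in $\tilde O(1+n/A^2)$ rounds, w.h.p.*

We start with a sampling lemma. Its proof combines the argument of Karger, Klein and Tarjan [KKT95] with the greedy spanner [ADD+93].

**Lemma 2.1.** *Consider a multigraph on $s\le n$ vertices, and let $S$ contain each edge independently with probability $p$. The expected number of edges whose endpoints are at distance more than $2L$ in $S$ is at most $2s/p$.*

*Proof.* Scan the edges in a fixed order while building a set $S_0\subseteq S$. An edge is a *candidate* if, when it is scanned, its endpoints are at distance more than $2L$ in $S_0$. A candidate joins $S_0$ if it belongs to $S$.

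Every edge counted by the lemma is a candidate. Being a candidate depends only on earlier edges, so $\mathbb E|S_0|$ equals $p$ times the expected number of candidates.

It remains to show that $|S_0|\le 2s$. Otherwise $S_0$ has a subgraph of minimum degree at least $3$. Since $S_0$ has no cycle of length at most $2L+1$, a ball of radius $L$ in that subgraph is a tree with more than $2^L\ge s$ vertices. This is impossible. ∎

**Intuition for the construction.** Vertices of degree $d$ can be attached to about $n/d$ random hubs, and this can be done in $d$ nearly edge-disjoint ways. We apply Lemma 2.1 to the graph on the hubs, where $s$ is only about $n/d$. Sampling at rate about $1/(Ad)$ then leaves about $nA$ edges without a short detour. Only a $1/A$ fraction of these lie inside a class. A polylogarithmic increase in the sampling rate makes them so rare that most vertices touch none.

**One phase.** Set $R=20\Lambda L$ and $K=16RL^2$. A phase works in the subgraph induced by the $n'$ uncolored vertices, and all degrees refer to that subgraph. The vertices need not know $n'$.

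Every vertex $v$ picks a uniform *class* $c(v)\in[A]$. A vertex of degree at most $A/2$ takes the color $(\text{phase},0,c(v))$ if none of its neighbors picked its class.

The vertices of higher degree are handled in at most $L$ scales. For each power of two $d<n$, let $U$ be the set of vertices whose degree exceeds $A/2$ and lies in $[d,2d)$. We may assume $d>A/4$, since otherwise $U$ is empty. A *class edge* is an edge inside $U$ whose endpoints have the same class. Perform the following steps.

1. **Hubs.** For each $j\in[d]$, every uncolored vertex joins a set $W_j$ independently with probability $\min\{1,L/d\}$. For $v\in U$, let $h_j(v)$ be its neighbor in $W_j$ of smallest identifier, or $v$ itself if there is none.

2. **Channels.** For each $(a,j)\in[A]\times[d]$, every edge inside $U$ joins a set $S_{a,j}$ independently with probability $p=\min\{1,K/(Ad)\}$. The *channel* $H_{a,j}$ consists of $S_{a,j}$ and the edges $\{v,h_j(v)\}$ for all $v\in U$ that have class $a$ or touch $S_{a,j}$. Loops are ignored.

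3. **Test.** For each class edge $uv$ of class $a$, one endpoint $u$ picks $R$ independent uniform indices $j$. For each of them, it floods a token for $8L$ hops in $H_{a,j}$. The edge *passes* if $v$ receives all $R$ tokens. Otherwise both endpoints withdraw from this phase.

4. **Cluster.** Let $F$ be the graph of class edges on the vertices of $U$ that did not withdraw. Apply Lemma 1.1 to $F$. Each interior vertex $v$ takes the color $(\text{phase},d,c(v))$.

5. **Learn.** For each edge of $F$ between newly colored vertices of class $a$, one endpoint forms a token describing the edge and the weights of its ends. It picks $R$ fresh uniform indices $j$, and floods the token for $8L\Lambda$ hops in each $H_{a,j}$.

**Claim 2.1.** *A phase can be performed in $\tilde O(1+n/A^2)$ rounds, w.h.p.*

*Proof.* Fix a scale. All bounds below hold w.h.p. by Chernoff bounds.

First we count the channels that use a given edge. The edge belongs to $O(K)$ of the sets $S_{a,j}$. Each vertex belongs to $O(L)$ of the sets $W_j$, so the edge has the form $\{v,h_j(v)\}$ for $O(L)$ pairs $(v,j)$. For fixed $v$ and $j$, the number of classes $a$ such that $v$ touches $S_{a,j}$ is $O(K)$, since its expectation is at most $2dAp\le2K$. Hence every edge lies in $O(KL)$ channels. Its endpoints can learn which ones in $\tilde O(1)$ rounds.

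Next we count tokens. A class has $O(n/A+L)$ vertices. A vertex of $U$ has $O(d/A+L)=O(Ld/A)$ neighbors in its class, where we use $d>A/4$. Each class edge launches $O(R)$ tokens, and each token picks one of the $d$ channels of its class uniformly. Thus each channel carries $\tilde O(1+n/A^2)$ tokens in the entire network.

In one hop, every vertex forwards all tokens it holds along all edges of their channels. This takes $\tilde O(1+n/A^2)$ rounds, and there are $O(L\Lambda)$ hops. ∎

**Claim 2.2.** *A phase colors at least $n'/4$ vertices in expectation.*

*Proof.* Fix a scale and a pair $(a,j)$. Replace each edge $uv$ inside $U$ by $h_j(u)h_j(v)$, obtaining a multigraph on the image of $h_j$. A vertex of $U$ has no neighbor in $W_j$ with probability at most $e^{-L}\le L/d$. The expected size of the image is therefore at most $2Ln'/d$.

Call $uv$ *long for $(a,j)$* if $h_j(u)$ and $h_j(v)$ are at distance more than $2L$ in the image of $S_{a,j}$. If $p=1$, no edge is long. Otherwise Lemma 2.1 bounds the expected number of long edges by
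$$\frac{2\cdot 2Ln'/d}{p}=\frac{4LAn'}{K}.$$

Each sampled edge of the multigraph corresponds to a walk of length at most $3$ in $H_{a,j}$. So if a class edge of class $a$ is not long for $(a,j)$, its endpoints are within distance $6L+2\le 8L$ in $H_{a,j}$.

Being long does not depend on the classes chosen by the vertices. Both endpoints of an edge choose class $a$ with probability $A^{-2}$. Summing over the classes and the $R$ trials, the expected number of edges that fail the test is at most
$$A\cdot A^{-2}\cdot R\cdot\frac{4LAn'}{K}=\frac{4RLn'}{K}.$$
Over all scales, at most $8RL^2n'/K=n'/2$ vertices withdraw in expectation.

A high-degree vertex that does not withdraw is colored with probability at least $1/2$, by Lemma 1.1. A vertex of degree at most $A/2$ is colored with probability at least $1/2$, by a union bound. ∎

**Claim 2.3.** *W.h.p., every vertex colored in a phase learns its component.*

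*Proof.* The low-degree vertices form singleton components, so fix a scale and condition on the channels.

Call a class edge of class $a$ *reliable* if its endpoints are within distance $8L$ in $H_{a,j}$ for all but a $1/(2\Lambda)$ fraction of the indices $j$. An unreliable edge passes with probability at most $e^{-R/(2\Lambda)}\le n^{-10}$. Hence w.h.p. all edges of $F$ are reliable.

Adjacent vertices of the same color are adjacent in $F$ and are interior, so they share a cluster. Thus any two vertices $u,x$ of a monochromatic component of class $a$ are joined by a path of at most $\Lambda$ edges in $F$. By a union bound along this path, they are within distance $8L\Lambda$ in $H_{a,j}$ for at least half of the indices $j$.

A token launched by $u$ in Step 5 therefore misses $x$ with probability at most $2^{-R}$. So w.h.p. $x$ receives every edge of its component. Every token it receives for its class describes a true monochromatic edge, so it can identify that component. ∎

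**Proof of Theorem 2.1.** Run $O(L)$ phases. By Claim 2.2, the expected number of uncolored vertices drops to $1/\mathrm{poly}(n)$. Each phase uses $O(AL)$ colors. Claims 2.1 and 2.3 give the running time and visibility. ∎

The trade-off in Theorem 2.1 is optimal up to logarithmic factors, without any hypothesis.

**Claim 2.4.** *If an algorithm computes a visible coloring with $k\le\sqrt n$ colors in $T\ge1$ rounds with probability at least $1/2$, then $T=\Omega(n/(k^2\log n))$.*

*Proof.* Almost every $n$-vertex graph is connected and has an edge between any two disjoint sets of at least $\sqrt n/4$ vertices. In such a graph, the largest color class has a component with $s\ge n/(2k)$ vertices.

Fix the randomness so that at least a third of all graphs have this property and are handled successfully. Such a graph is determined by the view of one vertex in that component, together with the adjacency bits of the pairs not contained in the component. The view has $O(Tn\log n)$ bits, and the encoding omits $\binom s2$ adjacency bits. Counting gives $Tn\log n=\Omega(n^2/k^2)$. ∎

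### 2.2 Implications for MaxIS and coloring

**Theorem 2.2.** *There is a constant $c$ such that, for $c\log^2n\le\alpha\le n$, an $\alpha$-approximation for weighted MaxIS and a proper coloring with at most $\alpha\cdot\chi(G)$ colors can be computed in $\tilde O(1+n/\alpha^2)$ rounds, w.h.p.*

*Proof.* Apply Theorem 2.1 with $A=\Theta(\alpha/\log^2n)$ to obtain a visible coloring with $k\le\alpha/16$ colors. Ties in the local computations below are broken lexicographically, so the vertices of a component agree.

For coloring, every vertex computes an optimal proper coloring of its component. It outputs its visible color together with its color in that solution. This is a proper coloring with at most $k\chi(G)$ colors.

For MaxIS, let $Z$ be the union of maximum-weight independent sets of all monochromatic components. Then $w(Z)\ge\mathrm{OPT}$, and the vertices of $Z$ of any one color are independent. It remains to select heavy colors without global communication.

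Start with $I=\emptyset$ and repeat the following $O(L)$ times. Cluster $G$ using Lemma 1.1. In each cluster $C$, let $Z_C$ be the set of interior vertices that belong to $Z$. Using the cluster's tree, sample a vertex of $Z_C$ with probability proportional to its weight. Let $J_C$ consist of the vertices of $Z_C$ with the sampled color, or let $J_C=\emptyset$ if $Z_C$ is empty. If $w(J_C)>w(I\cap C)$, replace $I\cap C$ by $J_C$.

Since $J_C$ is interior, $I$ stays independent. Its weight never decreases, and after the update it is at least $\sum_Cw(J_C)$.

Call $C$ *lucky* if $w(J_C)\ge w(Z_C)/(2k)$. Given the clustering, this has probability at least $1/2$. Let $Y$ be the sum of $w(Z_C)$ over lucky clusters. Then $Y\le w(Z)$ and $\mathbb EY\ge w(Z)/4$, so $Y\ge w(Z)/8$ with probability at least $1/8$. W.h.p. this happens in some repetition, and then $w(I)\ge w(Z)/(16k)\ge\mathrm{OPT}/\alpha$. ∎

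## 3 Hardness of approximation

All lower bounds in this section and the next are for unweighted graphs. They allow shared randomness and unbounded local computation.

### 3.1 Converting an algorithm to a circuit

Fix one of the problems MaxIS, coloring, MVC, MDS and max-cut.

**Definition 3.1.** A *gap reduction* for a ratio $\rho$ is a randomized polynomial-time map from 3CNF formulas to pairs of a graph and a number. With probability at least $2/3$, comparing the number with the value of any $\rho$-approximate solution must decide whether the formula is satisfiable.

**Theorem 3.1.** *Suppose that a gap reduction for ratio $\rho$ maps formulas with $N$ clauses to graphs with at most $n$ vertices and degree at most $\Delta$. Suppose that on every connected graph within these bounds, a CONGEST algorithm finds a $\rho$-approximation in $T\ge1$ rounds with probability at least $n^{-2}$. Then 3SAT on $N$ clauses has circuits of size $\mathrm{poly}(N)\cdot2^{O(T\Delta\log n)}$.*

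*Proof.* Consider connected graphs on the vertex set $[s]$, where $s\le n$. Draw $n^5$ independent settings of all the random tapes. For a fixed graph, all of them fail with probability at most $e^{-n^3}$. There are fewer than $2^{n^2}$ graphs, so some list of settings contains a successful one for every graph. Fix this list.

For a fixed setting, each message and output bit of a vertex is a function of its neighbor list and of the messages it received earlier. These comprise $O(T\Delta\log n)$ bits. Any such function has a circuit of size $2^{O(T\Delta\log n)}$. Delivering messages according to the input graph takes polynomially many gates per round. A circuit of the claimed size can therefore simulate all $n^5$ executions, check their outputs, and keep the best feasible solution.

For a disconnected graph, do this in each component. Composing with the reduction gives a randomized circuit for 3SAT. Take the majority of $\mathrm{poly}(N)$ copies, and fix random bits that work for all formulas. ∎

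By Markov's inequality, the theorem also covers algorithms whose ratio holds only in expectation, with an arbitrarily small loss in the ratio.

### 3.2 MaxIS and coloring

**Theorem 3.2.** *Assume the strong hypothesis, and let $0<b<1/2$. An $n^b$-approximation for MaxIS or for minimum coloring requires $n^{1-2b-o(1)}$ rounds.*

**Intuition for the construction.** We embed a formula with almost $n^{1-b}$ clauses in an $n$-vertex graph whose gap and degree are both about $n^b$. By Theorem 3.1, the view of a vertex must then be almost as long as the formula. This takes about $n^{1-b}/n^b$ rounds.

The reduction follows the subexponential hardness proof of Chalermsook, Laekhanukit and Nanongkai [CLN13]. It uses degree reduction by expanders [Tre01] and a randomized graph product [BS92]. To handle coloring, we use the covering idea of [FK98] with randomized labels, as in [Kho01].

**The PCP ingredients.** A *projection game* is a bipartite graph with sides $\mathcal U,\mathcal W$, alphabets $\Sigma_{\mathcal U},\Sigma_{\mathcal W}$, and a map $\pi_{wu}:\Sigma_{\mathcal W}\to\Sigma_{\mathcal U}$ on each edge. Its value is the maximum, over labelings $\sigma$, of the fraction of edges with $\pi_{wu}(\sigma(w))=\sigma(u)$.

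**Lemma 3.1** ([MR10]). *For every $\delta>0$, there is a polynomial-time reduction from 3SAT on $N$ clauses to projection games of size $N^{1+o(1)}$. Satisfiable formulas give value $1$, and the others give value at most $\delta$. The alphabet sizes and the common degree of the vertices in $\mathcal U$ depend only on $\delta$.*

The *graph test* with parameters $k$ and $\mu$ reads a proof that has, for each vertex $x$ of the game, a $\pm1$-valued table $P_x$ indexed by the $\pm1$-valued functions on the alphabet of $x$. Tables are folded: one bit is stored for each pair $\{f,-f\}$, and $P_x(-f)=-P_x(f)$.

The test picks a uniform $u\in\mathcal U$ and independent uniform neighbors $w_1,\dots,w_k$. It picks uniform functions $f_1,\dots,f_k$ on $\Sigma_{\mathcal U}$ and $g_1,\dots,g_k$ on $\Sigma_{\mathcal W}$. It also picks functions $\nu_{ij}$ on $\Sigma_{\mathcal W}$ whose entries are independently $-1$ with probability $\mu$. It accepts if
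$$P_u(f_i)\,P_{w_j}(g_j)=P_{w_j}\big((f_i\circ\pi_{w_ju})\,g_j\,\nu_{ij}\big)\qquad\text{for all }i,j\in[k].$$
There are $q=k^2+2k$ queries and $4^k$ accepting answer patterns.

**Lemma 3.2** ([ST00, HW03]). *For all $k$ and $0<\mu<1/2$, there is $\delta>0$, independent of the alphabets, such that the following holds. If a game that is regular on $\mathcal U$ has value at most $\delta$, then the graph test accepts every proof with probability at most $2\cdot2^{-k^2}$.*

**The base graph.**

**Lemma 3.3.** *For every $k\ge2$ there is $\Delta_0$ such that, for every $\eta>0$, a polynomial-time reduction maps formulas with $N$ clauses to graphs $G_0$ with $n_0=N^{1+o(1)}$ vertices, degree at most $\Delta_0$, and the following properties.*

1. *If the formula is satisfiable, some distribution on independent sets contains each vertex with probability at least $2^{-2k-1}$, except for an $\eta$ fraction of the vertices.*
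2. *Otherwise, every independent set has at most $2^{-k^2}n_0$ vertices.*

*Proof.* Set $\mu=1/(4k^2)$, take $\delta$ from Lemma 3.2, and apply Lemma 3.1. Append to every label a coordinate in $[r]$, where $r$ is a large constant, and let the projections preserve this coordinate. The value of the game does not change.

Create a vertex for each pair $(\omega,y)$, where $\omega$ is one of the equally likely random strings of the graph test and $y$ is an accepting answer pattern. There are $N^{1+o(1)}$ pairs.

Discard any pair that gives two different values to one stored bit. This can happen only if two queried functions are equal or opposite. The product of any two queried functions on the same alphabet takes independent uniform values at the $r$ labels with a fixed first coordinate. So at most a $q^22^{1-r}\le1/2$ fraction of the pairs is discarded.

For each stored bit, let $Y$ be the set of vertices that read it. Place on $Y$ a constant-degree regular expander whose nontrivial normalized eigenvalues have absolute value at most $\lambda=2^{-k^2-1}/q$. Keep the expander edges whose endpoints disagree on the bit. Each vertex lies in at most $q$ sets $Y$, so the degree is bounded in terms of $k$ alone.

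Suppose that the formula is satisfiable, and let $\sigma$ satisfy the original game. For $z\in[r]$, consider the proof $P_x(f)=f(\sigma(x),z)$. The vertices that agree with it form an independent set $I_z$. Fix $y$ and $u,w_1,\dots,w_k$, and let the rest of $\omega$ be random. The $r$ events $(\omega,y)\in I_z$ are independent, and each has probability $4^{-k}(1-\mu)^{k^2}\ge\frac34\cdot4^{-k}$. By Chebyshev's inequality, for large $r$ all but an $\eta/2$ fraction of the pairs lie in at least $2^{-2k-1}r$ of the sets $I_z$. A uniform $z$ gives property 1.

Suppose that the formula is unsatisfiable, and let $I$ be independent. For each stored bit, $I\cap Y$ splits into two parts according to the value given to the bit, and no expander edge joins them. By the expander mixing lemma, the smaller part has at most $\lambda|Y|$ vertices. Remove all these smaller parts, losing at most $\lambda qn_0$ vertices. The remaining vertices agree with a single proof, and correspond to distinct random strings that accept it. There are at most $2\cdot 4^{-k}n_0$ random strings, so Lemma 3.2 gives
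$$|I|/n_0\le\lambda q+4\cdot4^{-k}\,2^{-k^2}\le2^{-k^2}.\qquad∎$$

**Constructing $G$ from $G_0$.** Fix $0<\gamma<(1-2b)/3$, and choose $k$ with $(2k+3)/k^2<\gamma/2$. Let $\beta=1/\log_2(2\Delta_0+2)$, and choose $\eta$ with $2\eta^\beta\le2^{-2k^2/b}$. This is possible because $\Delta_0$ does not depend on $\eta$. Set
$$n=\big\lceil n_0^{1/(1-b-\gamma)}\big\rceil,\qquad t=\Big\lceil\frac{\log_2(n/n_0)}{k^2}\Big\rceil .$$
For large $n$, we have $b\log_2n\le k^2t\le\log_2n$.

The vertices of $G$ are $n$ independent uniform $t$-tuples of vertices of $G_0$. Two tuples are adjacent if they are adjacent in some coordinate. A *box* is a product of $t$ independent sets of $G_0$. A set of tuples is independent exactly when it lies in a box.

**Claim 3.1.** *With probability $1-o(1)$, the graph $G$ has maximum degree $\tilde O(n^{b+\gamma})$ and satisfies the following. If the formula is satisfiable, then $\chi(G)\le n^{\gamma/2}$. Otherwise, every independent set has size $\tilde O(n^{1-b-\gamma})$.*

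*Proof.* A random tuple is adjacent to a fixed one with probability at most $t\Delta_0/n_0$. A Chernoff bound gives the degree bound.

Suppose that the formula is unsatisfiable. A box contains at most $2^{-k^2t}n\le n_0$ of the tuples in expectation. It therefore contains $6tn_0$ or more with probability at most $2^{-6tn_0}$. There are at most $2^{tn_0}$ boxes, and a union bound proves the assertion.

Suppose that the formula is satisfiable. Call the exceptional vertices of property 1 *weak*. A tuple has more than $\beta t$ weak coordinates with probability at most $(2\eta^\beta)^t\le n^{-2}$. So with probability $1-o(1)$, no tuple does.

Draw the factors of a box independently. With probability $1/2$, a factor comes from the distribution in property 1. Otherwise it is a uniform class of a fixed proper $(\Delta_0+1)$-coloring of $G_0$. A factor contains a weak vertex with probability at least $2^{-1/\beta}$, and any other vertex with probability at least $2^{-2k-2}$. Each tuple thus lies in the box with probability at least $2^{-(2k+3)t}$. It follows that $O(2^{(2k+3)t}\log n)$ boxes cover $G$. This is at most $n^{\gamma/2}$ for large $n$. ∎

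**Proof of Theorem 3.2.** The product of the chromatic number and the independence number is at least $n$. By Claim 3.1, each of them therefore differs between the two cases by a factor $\tilde\Omega(n^{b+\gamma/2})$. This gives a gap reduction for the ratio $n^b$ for both problems. If the degree bound fails, the reduction outputs a trivial graph.

Suppose that some algorithm takes $O(n^{1-2b-3\gamma})$ rounds. Theorem 3.1 gives circuits for 3SAT of size $2^{\tilde O(n^{1-b-2\gamma})}$. Since $n^{1-b-\gamma}=N^{1+o(1)}$, this contradicts the strong hypothesis. Finally, $\gamma$ can be taken arbitrarily small. ∎

The degree of the hard graphs exceeds the ratio by an arbitrarily small power of $n$. So, under the strong hypothesis and for $\Delta$ a fixed power of $n$, the best polylogarithmic-round ratio for MaxIS is $\min\{\Delta,\sqrt n\}^{1\pm o(1)}$.

## 4 Thresholds in bounded-degree graphs

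### 4.1 Lower bounds for MVC, MDS and max-cut

We need the following form of Trevisan's degree reduction [Tre01].

**Lemma 4.1.** *For every $\epsilon>0$, a randomized polynomial-time map turns a loopless multigraph with $m$ edges into a simple graph with $O(m)$ vertices and constant degree. With probability at least $9/10$, the largest fraction of edges in a cut changes by at most $\epsilon$.*

*Proof.* Let $c$ be a large constant. Replace each vertex $v$ by $c^2\deg(v)$ copies. Draw $c^3m$ edges independently, each joining random copies of the endpoints of a random original edge.

A fixed cut of the copies is crossed by a drawn edge with probability at most the original optimum fraction, and some cut attains equality. By Hoeffding's inequality, all $2^{2c^2m}$ cuts are within $O(c^{-1/2})$ of their expected fractions with probability at least $19/20$.

Each copy has expected degree $c$. A drawn edge is repeated, or touches a copy of degree above $c^2$, with probability $O(1/c)$. Delete these edges. By Markov's inequality, they form an $O(1/c)$ fraction with probability at least $19/20$. ∎

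**Theorem 4.1.** *Assume the weak hypothesis. For every $\epsilon>0$ and every large enough constant $\Delta$, each of the following requires $n^{\Omega(1)}$ rounds on graphs of degree at most $\Delta$:*

1. *a $(1-\epsilon)\ln\Delta$-approximation for MDS;*
2. *a $(2-\epsilon)$-approximation for MVC;*
3. *an $(\alpha_{GW}+\epsilon)$-approximation for max-cut.*

*Proof.* Each ratio has a gap reduction to graphs of degree at most $\Delta$.

For MDS, the ratio $\ln\Delta-O(\ln\ln\Delta)$ is NP-hard [CC08]. For MVC, the ratio $2-(2+o(1))\frac{\log\log\Delta}{\log\Delta}$ is Unique-Games-hard under randomized reductions [AKS11]. For max-cut, every ratio above $\alpha_{GW}$ is Unique-Games-hard [KKMO07, MOO10], and Lemma 4.1 bounds the degree. The Unique Games Conjecture is proved in [Ope26].

In each case, $n\le N^C$ for some constant $C$. Let $\delta$ be as in the weak hypothesis. By Theorem 3.1, an algorithm with $O(n^{\delta/(2C)})$ rounds would give circuits of size $2^{O(N^\delta)}$. ∎

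Since [Ope26] is a recent preprint, we note that it is used only for items 2 and 3. Without it, they hold under the Unique Games Conjecture.

### 4.2 Near-linear lower bounds

A bounded-degree graph can be collected at one vertex in $O(n)$ rounds. The next theorem shows that approximation schemes cannot be much faster.

**Theorem 4.2.** *Assume the strong hypothesis. For every constant $\alpha$, an $\alpha$-approximation for MaxIS requires $n^{1-o(1)}$ rounds on graphs of some constant degree. For some $\epsilon_0>0$, the same holds for a $(1+\epsilon_0)$-approximation for MVC or MDS, and for a $(1-\epsilon_0)$-approximation for max-cut.*

*Proof.* By Theorem 3.1, it suffices to give gap reductions with constant degree and $N^{1+o(1)}$ vertices.

Apply Lemma 3.3 with $\eta=1/2$. The largest independent set has density at least $2^{-2k-2}$ in one case and at most $2^{-k^2}$ in the other. A large $k$ proves the assertion for MaxIS. Taking $k=4$ and passing to complements proves it for MVC.

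Now delete the isolated vertices, which does not change the minimum vertex cover. For MDS, add for each edge a new vertex adjacent to both endpoints. The domination number of the new graph equals the vertex cover number of the old one.

For max-cut, add a vertex $z$ joined to each $v$ by $\deg(v)-1$ parallel edges. Suppose that $S$ is the set of original vertices on the side of $z$, and that it spans $e(S)$ edges. The cut then has size
$$\sum_v(\deg(v)-1)+|S|-2e(S).$$
The maximum of $|S|-2e(S)$ is the independence number. The two cases therefore differ by a constant fraction of the edges, and Lemma 4.1 finishes the reduction. ∎

### 4.3 An $(\alpha_{GW}-\epsilon)$-approximation for max-cut

We now match the max-cut bound of Theorem 4.1. We adapt the matrix multiplicative weights method of Arora and Kale [AK16]. Omitting its trace normalization removes the need for global communication.

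**Theorem 4.3.** *For every constant $\epsilon>0$, there is an $O(\log^3n)$-round algorithm that finds, in any weighted graph, a cut of expected weight at least $(\alpha_{GW}-\epsilon)\mathrm{OPT}$.*

*Proof.* Assume $\epsilon<1$. Let $d_v$ be the weighted degree of $v$, and let $W=\sum_vd_v$. Then $W\ge n$ and $\mathrm{OPT}\ge W/4$. Define $M_{uv}=-w_{uv}/\sqrt{d_ud_v}$, so that $\|M\|\le1$. For a positive definite matrix $X$, write
$$\widehat X_{uv}=X_{uv}\sqrt{\frac{d_ud_v}{X_{uu}X_{vv}}},\qquad \mathrm{err}(X)=\sum_v|X_{vv}-d_v|.$$

By [GW95], the signs of a Gaussian vector with covariance $X$ give a cut of expected weight at least $\alpha_{GW}(W+\langle M,\widehat X\rangle)/4$. Let $s\in\{\pm1\}^n$ be an optimal cut, and put $Z_{uv}=s_us_v\sqrt{d_ud_v}$. Then $\mathrm{OPT}=(W+\langle M,Z\rangle)/4$.

Write $X=VV^\top$ and rescale the rows to obtain $\widehat X=\widehat V\widehat V^\top$. We have $\|\widehat V\|_F^2=W$ and $\|V-\widehat V\|_F^2\le\mathrm{err}(X)$. Hence
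$$\langle M,X-\widehat X\rangle\le2\sqrt{W\,\mathrm{err}(X)}+\mathrm{err}(X)\le\epsilon W+(1+1/\epsilon)\,\mathrm{err}(X).\tag{1}$$

**The iteration.** Set $\kappa=2+1/\epsilon$ and $\theta=\epsilon/(\kappa+1)^2$. Choose an integer $\tau=O(\log n)$ with $\tau\ge(1+\ln W)/(\epsilon\theta)$. Start with $Q_0=0$, and let $X_i=\exp(Q_i)$.

In step $i<\tau$, each vertex $v$ estimates $(X_i)_{vv}$ within a factor $1\pm\epsilon/(4\kappa)$. It sets $z_i(v)=\kappa$ if the estimate exceeds $d_v$, and $z_i(v)=-\kappa$ otherwise. Put $M_i=M-\mathrm{diag}(z_i)$ and $Q_{i+1}=Q_i+\theta M_i$.

The sign of $z_i(v)$ can be wrong only when $|(X_i)_{vv}-d_v|\le\epsilon d_v/(2\kappa)$. Therefore
$$\langle M_i,X_i-Z\rangle\le\langle M,X_i-Z\rangle-\kappa\,\mathrm{err}(X_i)+\epsilon W.\tag{2}$$

The Golden–Thompson inequality, together with $e^x\le1+x+x^2$ for $|x|\le1$, gives
$$\mathrm{tr}\,X_{i+1}\le\mathrm{tr}\,X_i+\theta\big(\langle M_i,X_i\rangle+\epsilon\,\mathrm{tr}\,X_i\big).$$
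We have $\mathrm{tr}\,X_0\le W$. Since $Z/W$ is a rank-one projection, we also have
$$\mathrm{tr}\,X_\tau\ge e^{\langle Q_\tau,Z\rangle/W}\ge\langle Q_\tau,Z\rangle-W\ln W.$$
Summing over the steps shows that the average of $\langle M_i,X_i-Z\rangle+\epsilon\,\mathrm{tr}\,X_i$ is at least $-\epsilon W$.

Let $X$ be the average of $X_0,\dots,X_{\tau-1}$. Using (2), the bound $\mathrm{tr}\,X_i\le W+\mathrm{err}(X_i)$, and the convexity of $\mathrm{err}$, we obtain
$$\langle M,X\rangle-(\kappa-\epsilon)\,\mathrm{err}(X)\ge\langle M,Z\rangle-3\epsilon W.$$
By (1), $\langle M,\widehat X\rangle\ge\langle M,Z\rangle-4\epsilon W$. Rounding $X$ thus gives expected weight at least $\alpha_{GW}(1-4\epsilon)\mathrm{OPT}$.

**The implementation.** Each $Q_i$ is supported on the edges and the diagonal, and has norm $O(\log n)$. Let $g$ consist of independent standard Gaussians, one at each vertex. The vertices can compute $\exp(Q_i/2)g$ to any inverse-polynomial accuracy in $O(\log n)$ rounds, using a Taylor series and $O(\log n)$-bit numbers.

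This vector has covariance $X_i$, whose diagonal entries are at least $1/\mathrm{poly}(n)$. Averaging the squared entries of $O(\log n)$ samples gives the required estimates w.h.p. The sum of one fresh sample from each step has covariance $\tau X$, and each vertex outputs the sign of its entry.

The total is $O(\log^3n)$ rounds. Numerical errors and failed estimates cost an inverse-polynomial fraction of $\mathrm{OPT}$. Rescaling $\epsilon$ completes the proof. ∎

## 5 Limitations of unconditional lower bounds

Theorem 3.1 has a partial converse. Its proof follows the circuit simulations of [DKO14, EFF+19].

**Theorem 5.1.** *Fix a constant $\Delta$ and one of the unweighted problems MaxIS, MVC, MDS and max-cut. Suppose that circuits of fan-in two, size $n^{1+o(1)}$ and depth $n^{o(1)}$ map the adjacency lists of graphs of degree at most $\Delta$ to optimal solutions. Then, for every $\epsilon>0$, the problem has a $(1\pm\epsilon)$-approximation in $n^{o(1)}$ rounds on such graphs.*

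*Proof.* We use two results of Chang and Saranurak [CS20]. First, for any constant $\epsilon'>0$, one can remove at most an $\epsilon'$ fraction of the edges in $n^{o(1)}$ rounds, so that every remaining nontrivial component has conductance $n^{-o(1)}$. Second, within such a component, one can deliver any set of messages in $n^{o(1)}$ rounds, provided that every vertex sends and receives $n^{o(1)}$ of them.

Each component has diameter $n^{o(1)}$, so it can number its vertices consecutively. Take the circuit for its size, and reduce the fan-out to two by inserting binary trees. Assign $n^{o(1)}$ gates to each vertex, and evaluate the circuit one layer at a time using the routing result. This solves every component optimally.

Removing an edge changes the optimum by at most one, and restoring it requires changing at most one vertex of the solution. In a connected graph, all four optima are at least $(n-1)/(\Delta+1)$. A small enough $\epsilon'$ therefore gives the required ratio. ∎

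Thus an unconditional proof of any part of Theorem 4.1 or 4.2 would show that an explicit optimization problem has no circuits of almost-linear size and depth $n^{o(1)}$. No such lower bound is known for these problems.

## 6 Discussion

Under the stated hypotheses, unbounded local computation has very different effects on different problems. For MVC, MDS and max-cut, the thresholds for polylogarithmic rounds equal the sequential thresholds. For MaxIS and coloring, the hard instances need high degrees, and high degrees supply bandwidth. The threshold then drops from $n^{1-o(1)}$ to $n^{1/2\pm o(1)}$.

Theorem 5.1 concerns only bounded-degree, unweighted graphs. It leaves open whether the factor $2$ for MVC can be proved optimal unconditionally using dense or weighted networks. It would also be interesting to compute visible colorings deterministically with the same trade-off.
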